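\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[2]{\setcounter{equation}{0}%
\renewcommand{\theequation}{#1.\arabic{equation}}%
\begin{center}{\bf #2}\end{center}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dl}{\delta}
\newcommand{\pl}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\otimes}
\newcommand{\sg}{\sigma}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf The Pearcey Equations and Why They Close}\end{center}

\begin{abstract}
Tracy and Widom obtained the {\it extended Pearcey kernel} as a scaling
limit for nonintersecting Brownian paths, and showed that its gap
probabilities are governed by a closed system of partial differential
equations. This paper gives shorter proofs of both results. The limit
comes from one inequality and dominated convergence. The closure of the
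system, which originally rested on an unexplained cancellation, comes from
a recursion for the boundary terms in integration by parts. The recursion
does not depend on the order of the singularity, and so it also yields
closed systems for the higher-order kernels, a case which Tracy and Widom
left open.
\end{abstract}

\sect{1}{I. Introduction}

The local limits of many determinantal processes can be classified by the
number of saddle points that merge in an integral formula for the kernel.
Two give the Airy kernel and three give the {\it Pearcey kernel}. The
latter was found by Br\'ezin and Hikami \cite{BH1,BH2} at the closing of a
gap in the spectrum of a random matrix with an external source. It also
describes nonintersecting Brownian paths at the moment when they divide
into two groups \cite{ABK}, and random skew plane partitions near a cusp
\cite{OR}.

Tracy and Widom \cite{TW} considered the Brownian paths at several times
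near the critical one. With rescaled times $\tau_1<\cdots<\tau_m$ they
showed that the correlation kernel tends to the $m\times m$ {\it extended
Pearcey kernel} $K=H-E$, where
\begin{equation}
H_{ij}(x,y)=-\frac1{4\pi^2}\int_C\int_{-i\infty}^{i\infty}
e^{-s^4/4+\tau_js^2/2-ys+t^4/4-\tau_it^2/2+xt}\,\frac{ds\,dt}{s-t},
\label{H}
\end{equation}
\begin{equation}
E_{ij}(x,y)=\frac{e^{-(x-y)^2/(2(\tau_j-\tau_i))}}{\sqrt{2\pi(\tau_j-\tau_i)}}
\quad(i<j),\qquad E_{ij}=0\quad(i\ge j).
\label{E}
\end{equation}
Here $C$ is the union of the wedge running from $\infty e^{i\pi/4}$ through
$0$ to $\infty e^{-i\pi/4}$ and its image under $t\to-t$. They then took
sets $X_1,\ldots,X_m$, finite unions of intervals, and derived a system of
PDEs in the end-points which determines $\det(I-K\chi)$, where
$\chi=\diag(\chi_{X_k})$.

Writing down these equations is not hard. The difficulty is that they
contain second derivatives of the resolvent kernel, which must be expressed
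through the unknowns. In \cite{TW} this is done by differentiating a long
commutator formula twice. Derivatives of third and fourth order appear, and
after several substitutions all the unwanted terms are found to cancel. The
authors call this a miracle, and leave open whether it happens for
singularities of higher order.

Later work has approached the determinant in other ways. Adler and van
Moerbeke \cite{AvM} found a PDE for its logarithm, and Bertola and Cafasso
\cite{BC} identified it with an isomonodromic tau function by means of a
Riemann--Hilbert problem. For a single time there are Hamiltonian systems
\cite{BH2,DXZ,CM}, including systems for higher-order kernels \cite{KZ}.
All these involve other unknowns, and we know of no second proof that the
system of \cite{TW} closes. The scaling limit has been extended to less
symmetric models by steepest descent \cite{AOvM,NV}.

We prove both results of \cite{TW} here, with the same mode of convergence,
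the same unknowns and the same equations. In Section II the kernel for
finitely many paths is read off from Lagrange interpolation. In Section III
a single bound, valid along the whole of both contours, gives the limit.

The main point is in Section IV. The setting there, the commutator
relations and the derivation of the equations from them are those of Tracy
and Widom \cite{TWD,TW}, and we include their short proofs. What is new is
the proof of closure. We subtract from each derivative the boundary terms
produced by integration by parts, and find that the corrected derivatives
obey a first-order recursion.\footnote{Recursions for the functions
$(I-K\chi)^{-1}\ph^{(n)}$ are familiar in this subject; see for example
\cite{Kr}. Their coefficients are inner products, which become extra
unknowns. The coefficients in our recursion are boundary terms, which are
polynomials in the unknowns already present.}
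As a result the functions that matter fall into two lists, $f$ and $g$,
satisfying linear relations
\[f'=A(x)\,f+B\,g,\qquad (x-\xi_v)\,g_v=(\Gamma f)_v.\]
The first says that $f$ is known to one more derivative than $g$, and the
second passes the gain back to $g$. No cancellation has to be checked. In
Section V we apply the same argument to singularities of higher order.

As in \cite{TW}, the results concern kernels and their determinants. The
construction of a limiting ensemble of paths is not discussed.

\sect{2}{II. Extended kernel for the Brownian motion model}

Let $G(x,y,T)=(\pi T)^{-1/2}e^{-(x-y)^2/T}$, and take $n$ Brownian paths
with this transition density, conditioned not to meet, which go from points
$a_i$ at time $0$ to points $b_i$ at time $1$. By the Karlin--McGregor
theorem \cite{KM} their positions $x_{kj}$ at times $0<T_1<\cdots<T_m<1$
have density proportional to
\begin{equation}
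\det\big(u_i(x_{1j},T_1)\big)\,
\prod_{k=1}^{m-1}\det\big(G(x_{ki},x_{k+1,j},T_{k+1}-T_k)\big)\,
\det\big(v_i(x_{mj},T_m)\big).
\label{dens}
\end{equation}
Here the $u_i(x,T)$ are any basis for the span of the $G(a_i,x,T)$, and the
$v_i(x,T)$ any basis for the span of the $G(x,b_i,1-T)$. Coincident
end-points are understood as limits. We let all $a_i\to0$, and then the
first span becomes that of the $\pl_x^jG(0,x,T)$ with $j<n$.

We use the theorem of Eynard and Mehta \cite{EM} (see also \cite{J} and
\cite[\S II]{TWD}). For a density (\ref{dens}) it says that if
$\int u_i(x,T_m)\,v_j(x,T_m)\,dx=\dl_{ij}$, then the correlation functions
are determinants of the matrix kernel $\hat K=\hat H-\hat E$, where
\[\hat H_{k\ell}(x,y)=\sum_iv_i(x,T_k)\,u_i(y,T_\ell),\qquad
\hat E_{k\ell}(x,y)={\bf 1}_{k<\ell}\;G(x,y,T_\ell-T_k).\]
The probability that every $X_k$ is free of paths at time $T_k$ is then
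$\det(I-\hat K\chi)$.

To find such bases, note that the values at $T=1$ of the functions $u$ in
the first span are exactly the functions $h(y)\,e^{-y^2}$ with $h$ a
polynomial of degree less than $n$. We recover $u$ from $h$ by
\begin{equation}
u(y,T)=\frac1{i\sqrt{\pi(1-T)}}\int e^{(s-y)^2/(1-T)}\,h(s)\,e^{-s^2}\,ds,
\label{back}
\end{equation}
the integral being taken upward along any vertical line. Indeed for
$u=G(0,y,T)$ this is a Gaussian integral, and for its derivatives it
follows on integrating by parts.

Suppose the $b_i$ are distinct and put $\Pi(t)=\prod_i(t-b_i)$. Let $u_i$
correspond to the Lagrange polynomial\footnote{These polynomials occur in
\cite{TW} after a limit of inverse matrices has been computed. Applying the
backward heat flow to them directly is the idea behind the determinantal
martingales of Katori \cite{Ka}.}
\[h_i(s)=\prod_{j\ne i}\frac{s-b_j}{b_i-b_j}
=\mathop{\rm res}_{t=b_i}\frac{\Pi(s)}{\Pi(t)\,(s-t)},\]
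and let $v_j(x,T)=e^{b_j^2}\,G(x,b_j,1-T)$. By the semigroup property
\[\int u_i(x,T)\,v_j(x,T)\,dx=e^{b_j^2}\,u_i(b_j,1)=h_i(b_j)=\dl_{ij}.\]
Summing the residues gives
\begin{equation}
\hat H_{k\ell}(x,y)=\frac{-1}{2\pi^2\sqrt{(1-T_k)(1-T_\ell)}}
\oint\!\int
\frac{e^{(s-y)^2/(1-T_\ell)-s^2}\;\Pi(s)}{e^{(t-x)^2/(1-T_k)-t^2}\;\Pi(t)}
\,\frac{ds\,dt}{s-t},
\label{finite}
\end{equation}
where $t$ runs over counterclockwise loops which enclose each $b_i$ once
and leave the $s$ line outside. This expression and the correlation
functions are continuous in the $b_i$, so the formula remains valid when
some of the $b_i$ coincide.

\sect{3}{III. The extended Pearcey kernel}

Now take $2n$ paths, of which $n$ end at $\sqrt n$ and $n$ at $-\sqrt n$, so
that $\Pi(t)=(t^2-n)^n$. The scaling of \cite{TW}, with its constants
included, is
\[\ep=(2n)^{-1/2},\qquad T_k=\tfrac12+\tfrac14\,\ep\,\tau_k,\qquad
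\gamma=(\ep/8)^{1/2},\qquad K_n(x,y)=\gamma\,\hat K(\gamma x,\gamma y).\]
The assertion to be proved is that {\it $K_n(x,y)\to K(x,y)$ as
$n\to\infty$, together with all partial derivatives, uniformly on bounded
sets.} For bounded $X_k$ the gap probabilities then converge to
$\det(I-K\chi)$, by Hadamard's inequality.

The scaling turns $\hat E$ into (\ref{E}) exactly. In (\ref{finite}) we
take the imaginary axis as the $s$ line. We open the loops around
$\pm\sqrt n$ into the contour $C'$, defined like $C$ but with the angle
$\pi/6$ in place of $\pi/4$. This is allowed because the integrand has
Gaussian decay in $t$ inside the two wedges. After $s,t$ are replaced by
$s/\sqrt{2\ep},\ t/\sqrt{2\ep}$ the scaled $\hat H_{ij}$ becomes
\begin{equation}
-\frac{\sqrt{\kappa_i\kappa_j}}{4\pi^2}\int_{C'}\int_{-i\infty}^{i\infty}
\frac{F_n(s)}{F_n(t)}\;e^{\theta_j(s,y)-\theta_i(t,x)}\,\frac{ds\,dt}{s-t},
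\label{scaled}
\end{equation}
where $\kappa_k=(1-\ep\tau_k/2)^{-1}$ and
\[F_n(z)=\big[(1-\ep z^2)\,e^{\ep z^2}\big]^n,\qquad
\theta_k(z,x)=\kappa_k\,(\tau_kz^2/2-xz+\ep x^2/4).\]
Since $n\ep^2=1/2$ we have $F_n(z)\to e^{-z^4/4}$. So for fixed $s,t$ the
integrand tends to that of (\ref{H}), uniformly for bounded complex $x,y$.

It remains to find a majorant. For $w=re^{i\alpha}$ we have
\[\frac{d}{dr}\log|(1-w)\,e^w|=\frac{r\,(r\cos\alpha-\cos2\alpha)}{|1-w|^2}.\]
This equals $-r/(1+r)$ when $\alpha=\pi$, and since $|1-w|\le1+r$ it is at
least $r/(2(1+r))$ when $\alpha=\pm\pi/3$. These are the directions of
$\ep s^2$ and $\ep t^2$ on our contours. The integral of $r/(1+r)$ from $0$
is at least $r^2/(2(1+r))$. Hence $|F_n(z)|$ on the imaginary axis, and
$1/|F_n(z)|$ on $C'$, are at most
\begin{equation}
\exp\Big\{-\frac{|z|^4}{8\,(1+\ep|z|^2)}\Big\}.
\label{bound}
\end{equation}

For bounded complex $x$ and large $n$ we have
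$|\theta_k(z,x)|\le a\,(1+|z|^2)$ with a constant $a>0$. Once
$\ep\le1/(16a)$ the quantity (\ref{bound}) is at most $e^{32a^2-2a|z|^2}$.
Also $|s-t|\ge(|s|+|t|)/2$ on the contours. The integrand of (\ref{scaled})
is therefore bounded by a constant times the integrable function
$e^{-a(|s|^2+|t|^2)}/(|s|+|t|)$.

Dominated convergence now gives the limit uniformly for bounded complex
$x,y$, and Cauchy's formula gives it for the derivatives. In the limiting
integral $C'$ may be rotated to $C$, since $\Re\,t^4\le-|t|^4/2$ between
them. This proves the assertion.

\sect{4}{IV. Differential equations for the Pearcey process}

Let each $X_k$ be a finite union of bounded intervals, with end-points
$\xi_{k1}<\xi_{k2}<\cdots$. The column vector $\ph$ and row vector $\psi$
of Pearcey functions have components
\[\ph_k(x)=\frac1{2\pi i}\int_Ce^{t^4/4-\tau_kt^2/2+xt}\,dt,\qquad
\psi_k(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-s^4/4+\tau_ks^2/2-ys}\,ds.\]
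Wherever $\det(I-K\chi)\ne0$ we may define
\[R=(I-K\chi)^{-1}K,\qquad Q=(I-K\chi)^{-1}\ph,\qquad P=\psi\,(I-\chi K)^{-1}.\]
By Fredholm's formulas these are smooth in $x$, $y$ and the end-points, and
\[\frac{\pl}{\pl\xi_{kw}}\log\det(I-K\chi)=(-1)^{w+1}R_{kk}(\xi_{kw},\xi_{kw}).\]

Evaluation at the end-points gives a column, a row and a matrix,
\[q_{iu}=Q_i(\xi_{iu}),\qquad p_{jv}=P_j(\xi_{jv}),\qquad
r_{iu,jv}=R_{ij}(\xi_{iu},\xi_{jv}).\]
In the same way $q'$ comes from $Q'$, $r_x$ from $R_x=\pl_xR$, and so on.
The unknowns are
\[q,\ q',\ q'',\qquad p,\ p',\ p'',\qquad r,\ r_x,\ r_y.\]
Put $\xi=\diag(\xi_{kw})$ and $\sg=\diag((-1)^{w+1})$. We write $\tau$ for
the diagonal matrix with entry $\tau_k$ in position $k$ or in position
$kw$, as the context requires. The Tracy--Widom system is
\begin{align}
dr&=d\xi\,r_x+r_y\,d\xi-r\,\sg\,d\xi\,r,\label{e1}\\
dr_x&=d\xi\,r_{xx}+r_{xy}\,d\xi-r_x\,\sg\,d\xi\,r,\label{e2}\\
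dr_y&=d\xi\,r_{xy}+r_{yy}\,d\xi-r\,\sg\,d\xi\,r_y,\label{e3}\\
dq&=d\xi\,q'-r\,\sg\,d\xi\,q,\\
dp&=p'\,d\xi-p\,\sg\,d\xi\,r,\\
dq'&=d\xi\,q''-r_x\,\sg\,d\xi\,q,\\
dp'&=p''\,d\xi-p\,\sg\,d\xi\,r_y,\label{e7}\\
dq''&=d\xi\,(\tau q'-\xi q+r\sg q''-r_y\sg q'+r_{yy}\sg q-r\tau\sg q)
-r_{xx}\,\sg\,d\xi\,q,\label{e8}\\
dp''&=(p'\tau+p\,\xi+p''\sg r-p'\sg r_x+p\,\sg r_{xx}-p\,\sg\tau r)\,d\xi
-p\,\sg\,d\xi\,r_{yy}.\label{e9}
\end{align}

Call a quantity {\it known} if it is a polynomial in the entries of the
unknowns, the $\xi_{kw}$, the $\tau_k$, and the reciprocals of
$\tau_i-\tau_j$ $(i\ne j)$ and $\xi_{iu}-\xi_{iv}$ $(u\ne v)$. The theorem
is that {\it equations (\ref{e1})--(\ref{e9}) hold, and they close: the
coefficient of every $d\xi_{kw}$ on the right is known.}

\medskip
We first fix some notation. Let $D$ be differentiation and $M$
multiplication by the variable. From the right $D$ acts by $FD=-F'$, and on
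a kernel it then acts in the second variable. For a smooth row $F$ and
column $G$ we write
\[F\chi G=\sum_k\int_{X_k}F_k\,G_k,\qquad
F\,\dl_{kw}\,G=F_k(\xi_{kw})\,G_k(\xi_{kw}),\qquad
\dl=\sum_{kw}(-1)^{w+1}\dl_{kw}.\]
We set $\dl_n=[D^n,\chi]$. Its meaning is given by integration by parts:
\begin{equation}
F\,\dl_n\,G=(FD^n)\,\chi\,G-F\,\chi\,(D^nG)
=\sum_{a+b=n-1}(-1)^a\,F^{(a)}\,\dl\,G^{(b)}.
\label{parts}
\end{equation}
Thus $\dl_0=0$, $\dl_1=\dl$ and
\begin{equation}
\dl_{n+1}=\dl\,D^n+D\,\dl_n.
\label{leib}
\end{equation}
Every product below is thus an integral of smooth functions over a bounded
set, or a finite sum. The kernel $(Q_i(x)P_j(y))$ is denoted by $Q\tn P$.

We start from
\begin{equation}
R=K+K\chi R,\qquad Q=\ph+K\chi Q,\qquad P=\psi+P\chi K.
\label{res}
\end{equation}
Differentiating these with respect to $\xi_{kw}$ and solving, we find that
the derivatives of $R,\,Q,\,P$ are $(-1)^w$ times $R\,\dl_{kw}R$,
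$R\,\dl_{kw}Q$, $P\,\dl_{kw}R$. Let $r^{a,b}$ be the matrix of end-point
values of $\pl_x^a\pl_y^bR$. The chain rule gives
\begin{equation}
\begin{aligned}
dr^{a,b}&=d\xi\,r^{a+1,b}+r^{a,b+1}\,d\xi-r^{a,0}\,\sg\,d\xi\,r^{0,b},\\
dq^{(a)}&=d\xi\,q^{(a+1)}-r^{a,0}\,\sg\,d\xi\,q,\\
dp^{(b)}&=p^{(b+1)}\,d\xi-p\,\sg\,d\xi\,r^{0,b}.
\end{aligned}
\label{chain}
\end{equation}
This includes (\ref{e1})--(\ref{e7}). For the other two equations we need
$q'''$ and $p'''$.

With $L=D^3-\tau D+M$, the only facts about the kernel that we use are
\begin{equation}
[D,K]=-\ph\tn\psi,\qquad [L,K]=0,\qquad L\ph=0,\qquad \psi L=0.
\label{comK}
\end{equation}
To check them, move the vertices of the two wedges of $C$ to $\pm1$, away
from the $s$ contour. Forming $[D,H]$ multiplies the integrand of (\ref{H})
by $t-s$, which gives $-\ph\tn\psi$. Forming $[L,H]$ multiplies it by
$(t^3-\tau_it+x)-(s^3-\tau_js+y)$. This is the same as applying
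$\pl_s+\pl_t$ to it, so the integral is zero. The integrands of $L\ph$ and
$\psi L$ are likewise exact derivatives. Finally $E$ commutes with $D$ and
$L$, because $(\pl_x+\pl_y)E_{ij}=0$ and
$(\tau_i\pl_x+\tau_j\pl_y)E_{ij}=(x-y)E_{ij}$.

For $Z=D$ or $L$ the first equation of (\ref{res}) gives
\[(I-K\chi)\,[Z,R]=[Z,K]\,(I+\chi R)+K\,[Z,\chi]\,R.\]
By (\ref{comK}) the other two give $(I-K\chi)\,LQ=K[L,\chi]\,Q$ and
$PL\,(I-\chi K)=-P[L,\chi]K$. Hence
\begin{equation}
R_x+R_y=-Q\tn P+R\,\dl\,R,
\label{DR}
\end{equation}
\begin{equation}
[L,R]=R\,[L,\chi]\,R,\qquad LQ=R\,[L,\chi]\,Q,\qquad PL=-P\,[L,\chi]\,R,
\label{LR}
\end{equation}
where $[L,\chi]=\dl_3-\tau\dl$. By (\ref{parts}) the last two relations say
that $q'''$ and $p'''$ are the expressions in parentheses in (\ref{e8}) and
(\ref{e9}). So all nine equations hold.

\medskip
We turn to closure. Differentiating (\ref{DR}) shows that $r_{xx}+r_{xy}$
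and $r_{xy}+r_{yy}$ are known. Up to known terms, then, the right sides of
(\ref{e2}), (\ref{e3}), (\ref{e8}) and (\ref{e9}) are
\[[d\xi,r_{xx}],\qquad-[d\xi,r_{xx}],\qquad[d\xi,r_{xx}]\,\sg q,\qquad
-p\,\sg\,[d\xi,r_{xx}].\]
Since $d\xi$ is diagonal, it is enough to show that {\it the off-diagonal
entries of $r_{xx}$ are known.}

The relations (\ref{LR}) for $R$ and $Q$ contain $D^3-R\,\dl_3$, and this
suggests introducing
\[\Lambda_n=D^n-R\,\dl_n,\qquad \nabla=\Lambda_1=D-R\,\dl.\]
In this notation (\ref{DR}) reads $\nabla R=RD-Q\tn P$. Therefore
\[\nabla\Lambda_n=D^{n+1}-R\,\dl\,D^n-(RD-Q\tn P)\,\dl_n,\]
which by (\ref{leib}) is
\begin{equation}
\nabla\Lambda_n=\Lambda_{n+1}+Q\tn P\,\dl_n.
\label{key}
\end{equation}
This is the recursion announced in the introduction.

Define the corrected derivatives and the corresponding boundary terms
\[Q^{[n]}=\Lambda_nQ,\quad\ R^{[n]}=\Lambda_nR-RD^n,\quad\
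P^{[n]}=PD^n+P\,\dl_nR,\quad\ c_n=P\,\dl_n\,Q.\]
It is immediate from (\ref{parts}) that for $n\le2$ the scalar $c_n$ and
the end-point values of $Q^{[n]}$ and $P^{[n]}$ are known. Apply
(\ref{key}) to $Q$ and to $R$, using
$\nabla RD^n=RD^{n+1}-Q\tn PD^n$ in the second case. We get
\begin{equation}
\nabla Q^{[n]}=Q^{[n+1]}+c_n\,Q,\qquad
\nabla R^{[n]}=R^{[n+1]}+Q\tn P^{[n]}.
\label{rec}
\end{equation}
Since $R^{[0]}=0$ and $c_0=0$, three steps give
\begin{equation}
R^{[3]}=-(Q^{[2]}+c_1Q)\tn P-Q^{[1]}\tn P^{[1]}-Q\tn P^{[2]}.
\label{R3}
\end{equation}

The relations (\ref{LR}) end the recursion, for they say that
\[Q^{[3]}=\tau Q'-xQ-R\,\tau\dl\,Q,\qquad
R^{[3]}=\tau R_x+R_y\tau-(x-y)R-R\,\tau\dl\,R.\]
If we substitute $Q'=Q^{[1]}+R\,\dl\,Q$ in the first and remove $R_y$ from
the second by (\ref{DR}), they become
\begin{gather}
Q^{[3]}=\tau Q^{[1]}-xQ+[\tau,R]\,\dl\,Q,\label{Q3}\\
[\tau,R_x]-(x-y)\,R=R\,\dl\,[\tau,R]+Q\tn P\tau+R^{[3]}.\label{star}
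\end{gather}
By (\ref{R3}) the $i,j$ entry of (\ref{star}) at $y=\xi_{jv}$ is
\begin{multline}
\big((\tau_i-\tau_j)\,\pl_x-(x-\xi_{jv})\big)\,R_{ij}(x,\xi_{jv})\\
=\sum_{kw}(-1)^{w+1}(\tau_k-\tau_j)\,r_{kw,jv}\,R_{ik}(x,\xi_{kw})
+\sum_{n=0}^2\alpha_{n,jv}\,Q^{[n]}_i(x),
\label{entry}
\end{multline}
with known rows $\alpha_n$.\footnote{They are $\alpha_2=-p$,
$\alpha_1=p'-p\,\sg r$ and
$\alpha_0=p\,\tau-(p\,\sg q)\,p-p''+p'\sg r-p\,\sg r_x$.}

Now fix $i$, and form two columns of functions of $x$:
\[f:\quad Q^{[n]}_i(x)\ \ (n\le2)\ \ \text{and}\ \ R_{ij}(x,\xi_{jv})\ \ (j\ne i);
\qquad\qquad g:\quad g_v=R_{ii}(x,\xi_{iv}).\]
The derivative of each entry of $f$ is a linear combination of entries of
$f$ and $g$. For the $Q^{[n]}_i$ this is the first relation of (\ref{rec})
together with (\ref{Q3}). For the others it is (\ref{entry}) with $j\ne i$.
When $j=i$ the derivative is absent from (\ref{entry}), and so are the
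terms with $k=i$ on its right side. Thus
\begin{equation}
f'=A(x)\,f+B\,g,\qquad (x-\xi_{iv})\,g_v=(\Gamma f)_v,
\label{fg}
\end{equation}
where $B$ and $\Gamma$ are known matrices independent of $x$, and $A(x)$ is
a matrix polynomial of degree one with known coefficients.

At $x=\xi_{iu}$ the values of $f$, $g$ and $g'$ are known. The first
relation in (\ref{fg}) and its derivative show that $f'$ and $f''$ are known
there. Among the entries of $f''$ are the $(r_{xx})_{iu,jv}$ with $j\ne i$.
The second relation, differentiated twice, gives
\[(\xi_{iu}-\xi_{iv})\,(r_{xx})_{iu,iv}
=\big(\Gamma f''(\xi_{iu})\big)_v-2\,(r_x)_{iu,iv},\]
so the $(r_{xx})_{iu,iv}$ with $v\ne u$ are known as well. The equations
close.

\sect{5}{V. Higher-order singularities}

By allowing the Brownian paths to have complex end-points, Tracy and Widom
\cite[\S V]{TW} were led to one kernel for each integer $\nu\ge1$. We take
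these kernels as given. After the substitutions $x\to x/4$, $y\to y/4$,
$\tau\to\tau/8$ they are $H-E$, with $E$ as in (\ref{E}) and with two
changes in (\ref{H}). The quartic $z^4/4$, for $z=s$ and $z=t$, is replaced
by
\[V(z)=(-1)^{\nu+1}z^{2\nu+2}/(\nu+1)!,\]
and the angle $\pi/4$ in $C$ is replaced by $\nu\pi/(2\nu+2)$. Make the
same changes in $\ph$ and $\psi$, and write $V'(z)=c\,z^N$, so that
$N=2\nu+1$. The verification of (\ref{comK}) is unchanged if we put
\[L=c\,D^N-\tau D+M.\]
Hence (\ref{DR}) and (\ref{LR}) hold, with $[L,\chi]=c\,\dl_N-\tau\dl$.

As unknowns we take
\[q^{(a)},\ p^{(a)}\quad(a\le N-1),\qquad r^{a,b}\quad(a+b\le N-2),\]
and the word ``known'' now refers to these. We claim that {\it equations
(\ref{chain}) for these unknowns form a closed system.}

Let $z=r^{N-1,0}$, and let $\equiv$ denote equality up to known terms. The
derivatives of (\ref{DR}) of order $N-2$ give $r^{a,b}\equiv(-1)^bz$ when
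$a+b=N-1$. Then (\ref{LR}) and (\ref{parts}) give
\[q^{(N)}\equiv z\,\sg q,\qquad p^{(N)}\equiv(-1)^{N-1}p\,\sg z.\]
So $z$ enters the equations only through $[d\xi,z]$, and again we need only
its off-diagonal entries.

The recursion (\ref{rec}) holds for every $n$. By (\ref{parts}), $c_n$ and
the end-point values of $Q^{[n]}$ and $P^{[n]}$ are known for $n<N$. In
place of (\ref{R3}) we have
\[R^{[N]}=-\sum_{n=0}^{N-1}(\nabla^{N-1-n}Q)\tn P^{[n]},\]
and by (\ref{rec}) each $\nabla^kQ$ with $k<N$ is a combination of
$Q^{[0]},\ldots,Q^{[k]}$ with known coefficients. Equations (\ref{Q3}) and
(\ref{star}) hold with $c\,Q^{[N]}$ and $c\,R^{[N]}$ in place of $Q^{[3]}$
and $R^{[3]}$. Therefore (\ref{fg}) holds if $f$ includes all the
$Q^{[n]}_i$ with $n<N$.

At $x=\xi_{iu}$ we know $f$ and $g,g',\ldots,g^{(N-2)}$. The first relation
in (\ref{fg}) and its derivatives give $f',\ldots,f^{(N-1)}$ in turn, and so
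give $z_{iu,jv}$ for $j\ne i$. The second, differentiated $N-1$ times, gives
\[(\xi_{iu}-\xi_{iv})\,z_{iu,iv}
=\big(\Gamma f^{(N-1)}(\xi_{iu})\big)_v-(N-1)\,r^{N-2,0}_{iu,iv}.\]
This determines the remaining off-diagonal entries and proves the claim.

\begin{thebibliography}{99}

\bibitem{AOvM} M. Adler, N. Orantin and P. van Moerbeke,
{\it Universality of the Pearcey process}, arXiv:0901.4520.

\bibitem{AvM} M. Adler and P. van Moerbeke,
{\it Joint probability for the Pearcey process}, arXiv:math/0612393.

\bibitem{ABK} A. I. Aptekarev, P. M. Bleher and A. B. J. Kuijlaars,
{\it Large $n$ limit of Gaussian random matrices with external source,
Part II}, Commun. Math. Phys. {\bf 259} (2005), 367--389.

\bibitem{BC} M. Bertola and M. Cafasso,
{\it Riemann--Hilbert approach to multi-time processes; the Airy and the
Pearcey case}, arXiv:1104.4940.

\bibitem{BH1} E. Br\'ezin and S. Hikami,
{\it Universal singularity at the closure of a gap in a random matrix
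theory}, Phys. Rev. E {\bf 57} (1998), 4140--4149.

\bibitem{BH2} E. Br\'ezin and S. Hikami,
{\it Level spacing of random matrices in an external source},
Phys. Rev. E {\bf 58} (1998), 7176--7185.

\bibitem{CM} C. Charlier and P. Moreillon,
{\it On the generating function of the Pearcey process}, arXiv:2107.01859.

\bibitem{DXZ} D. Dai, S.-X. Xu and L. Zhang,
{\it On the deformed Pearcey determinant}, arXiv:2007.12691.

\bibitem{EM} B. Eynard and M. L. Mehta,
{\it Matrices coupled in a chain. I. Eigenvalue correlations},
J. Phys. A {\bf 31} (1998), 4449--4456.

\bibitem{J} K. Johansson,
{\it Discrete polynuclear growth and determinantal processes},
Commun. Math. Phys. {\bf 242} (2003), 277--329.

\bibitem{KM} S. Karlin and J. McGregor,
{\it Coincidence probabilities}, Pacific J. Math. {\bf 9} (1959),
1141--1164.

\bibitem{Ka} M. Katori,
{\it Determinantal martingales and noncolliding diffusion processes},
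arXiv:1305.4412.

\bibitem{KZ} T. Kimura and A. Zahabi,
{\it Universal cusp scaling in random partitions}, arXiv:2208.07288.

\bibitem{Kr} A. Krajenbrink,
{\it From Painlev\'e to Zakharov--Shabat and beyond: Fredholm determinants
and integro-differential hierarchies}, arXiv:2008.01509.

\bibitem{NV} T. Neuschel and M. Venker,
{\it Boundary asymptotics of non-intersecting Brownian motions: Pearcey,
Airy and a transition}, arXiv:2212.03816.

\bibitem{OR} A. Okounkov and N. Reshetikhin,
{\it Random skew plane partitions and the Pearcey process},
Commun. Math. Phys. {\bf 269} (2007), 571--609.

\bibitem{TWD} C. A. Tracy and H. Widom,
{\it Differential equations for Dyson processes},
Commun. Math. Phys. {\bf 252} (2004), 7--41.

\bibitem{TW} C. A. Tracy and H. Widom,
{\it The Pearcey process}, Commun. Math. Phys. {\bf 263} (2006), 381--400;
arXiv:math/0412005.

\end{thebibliography}
\end{document}
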